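\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\AAA}{\mathbb A}
\newcommand{\sa}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mydef}[equation]{Definition}

\title{Torsors of bounded height for simple infinitesimal group schemes}
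\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Malle conjecture, Frobenius kernel, $p$-curvature, Equidistribution}
\begin{document}
\begin{abstract}
Let $F$ be a global function field, and let $G$ be the Frobenius kernel of a simply connected semisimple $F$-group with absolutely simple Lie algebra. This is a noncommutative simple finite group scheme. We prove that the number of $G$-torsors over $F$ satisfying any set of ramification conditions equals the corresponding adelic volume, up to a power-saving error. The ramification may be prescribed at every place, and the constant field is arbitrary. For split groups we deduce an analogue of the Malle conjecture for all counting functions. Its exponent contains a term which is absent for \'etale group schemes.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Malle conjecture}
Malle \cite{Malle} predicted that the number of extensions of a number field with given Galois group and discriminant at most $B$ grows like $B^a\log(B)^{b-1}$. Darda and Yasuda \cite{DY} extended the prediction to torsors under a finite \'etale tame group scheme $G$ over a global field. They attach heights to a \emph{counting function} $c$ on a finite set $G_*$ of inertia types, and their exponent $a$ is the inverse of the least positive value of $c$. Behind such predictions lies the principle, going back to Bhargava \cite{Bhargava}, that a global count should match a product of local masses.

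\subsubsection{} Among the cases in which a statement of this kind is known are the following:
\begin{itemize}
\item $G$ is commutative, \'etale and tame \cite{Wright}, \cite{DY};
\item $G$ is symmetric of degree $3$, $4$ or $5$, and the height is the discriminant (see \cite{BSW} and its references);
\item $G$ is an abelian $p$-group in characteristic $p$ \cite{DYwild}, with heights from \cite{DYII};
\item $G$ is constant and the field is $\mathbb F_q(t)$, where $q$ is prime to $\#G$ and large in terms of $G$ \cite{LL}, \cite{Santens}.
\end{itemize}
Noncommutative simple groups appear only in the last item. They have no commutative normal subgroup to which class field theory could be applied.

\subsection{Non-\'etale $G$}
In characteristic $p$, many simple finite group schemes are infinitesimal. The basic examples are Frobenius kernels of simple algebraic groups. Their classifying stacks fall under the theory of heights of \cite{ESZB}, but they are not Deligne--Mumford, so the conjectures of \cite{DY} and \cite{DYII} do not cover them. In this article we count their torsors.

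\subsubsection{} These torsors are classical objects. For $\SL_m$, they are the trace-free linear differential systems with a full set of rational solutions, that is, with vanishing $p$-curvature. The geometry of such systems is studied, for instance, in \cite{Osserman} and \cite{Wakabayashi}.

\subsection{Principal results}
Let $F$ be a global function field of characteristic $p$ with constant field $\mathbb F_q$. Let $\bG$ be a simply connected, absolutely almost simple $F$-group, not necessarily split. Throughout, we assume that its Lie algebra $\fg$ is absolutely simple. By \cite{Hogeweij}, this excludes only $p\mid m$ in type $A_{m-1}$, the prime $2$ in types $B,C,D,E_7,F_4$, and the prime $3$ in types $E_6,G_2$. We set
$$G:=\ker(\mathrm{Fr}:\bG\to\bG^{(p)}).$$

\subsubsection{} Write $BG(R)$ for the set of isomorphism classes of fppf $G$-torsors over $R$. Let $\AAA$ and $\AAA'$ be the ad\`ele rings of $F$ and of $F':=F^{1/p}$. We will see that the restricted product $BG(\AAA)$ of the sets $BG(F_v)$ is a homogeneous space of $\bG(\AAA')$, and that it has a canonical invariant measure $\tau$. Our main result is the following.

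\begin{thm}\label{main}
Let $\cK\subset\bG(\AAA')$ be a compact open subgroup. There exist $C,\delta>0$ such that the following holds for every $\cK$-stable subset $\Omega\subset BG(\AAA)$. The number $N(\Omega)$ of $G$-torsors over $F$ with image in $\Omega$ is finite if and only if $\tau(\Omega)$ is finite, and in that case
$$|N(\Omega)-\tau(\Omega)|\le C\,\tau(\Omega)^{1-\delta}.$$
\end{thm}

One may take $\Omega=\{H\le B\}$ for any $\cK$-invariant function $H$, and impose local conditions at finitely or infinitely many places. One may even take a single $\cK$-orbit, so that no averaging over the ramification occurs. In particular, all but finitely many $\cK$-orbits contain a global torsor.

\subsubsection{} Suppose that $\bG$ is split, with cocharacter lattice $X_*$, roots $\Phi$ and Weyl group $W$. The tame ramification types are indexed by $G_*:=(X_*/pX_*)/W$. For $\xi\in G_*$, let $\age(\xi)$ be the number of positive roots $\alpha$ with $\langle\alpha,\xi\rangle\ne0$ in $\mathbb F_p$. A counting function is a function $c:G_*\to\mathbb R_{\ge0}$ which vanishes exactly at $0$. We set
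$$a(c):=\max_{\xi\ne0}\frac{1+\age(\xi)}{c(\xi)},$$
and we let $b(c)$ be the number of $\xi$ attaining the maximum. Heights of type $c$ are introduced in Definition \ref{defheight}. The simplest is the conductor, whose counting function equals $1$ on $G_*-\{0\}$.

\begin{thm}\label{malle}
Suppose that $\bG$ is split, and let $H$ be a height of type $c$.
\begin{enumerate}
\item For some $\delta>0$, as $B\to\infty$, one has
$$\#\{x\in BG(F)\mid H(x)\le B\}=\tau(\{H\le B\})\big(1+O(B^{-\delta})\big)\asymp B^{a(c)}\log(B)^{b(c)-1}.$$
\item If $H$ is the conductor, the number of torsors of height $q^n$ is
$$P(n)q^{a(c)n}+O(q^{(a(c)-\delta)n}),$$
where $P$ is a polynomial of degree $b(c)-1$.
\end{enumerate}
\end{thm}

For $\SL_m$ with $p>m$, the conductor has $a=1+\binom m2$ and $b=\frac1p\binom pm$. To our knowledge, a statement like Part (1), for all counting functions and all constant fields, was not known for any noncommutative simple finite group scheme. The case of a single orbit gives the following.

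\begin{cor}\label{fuchs}
Let $m\ge2$ be prime to $p$. For each $v$ in a finite set $S$ of places, let $\xi_v$ be a diagonal matrix in $\mathfrak{sl}_m(\mathbb F_p)$. Let $V_v$ be the number of flags in $\mathbb F_{q_v}^m$ whose graded pieces have as dimensions the multiplicities of the eigenvalues of $\xi_v$, in a fixed order, and put $V=\prod V_v$. Consider the forms $\omega\in\mathfrak{sl}_m\otimes\Omega^1_F$ such that
\begin{itemize}
\item the system $dy=y\omega$ has a solution in $\GL_m(F)$;
\item $\omega$ is regular outside $S$, and at each $v\in S$ it has at most a simple pole, with residue conjugate to $\xi_v$.
\end{itemize}
Their number is $V+O(V^{1-\delta})$, where $\delta>0$ and the implied constant depend only on $F$ and $m$.
\end{cor}

Our method uses the inseparability of $F'/F$. It gives no new case of the conjecture of \cite{DY} for \'etale group schemes, and nothing over number fields. We do not treat higher Frobenius kernels or simple group schemes of Cartan type.

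\subsection{Overview}
\subsubsection{} Section \ref{secheights} describes local torsors and defines heights. Its main point is that only polynomially many ramification types have bounded volume.

\subsubsection{} Section \ref{secproof} proves Theorem \ref{main}. As in \cite{DRS}, \cite{BR} and \cite{GO}, we express the count as a period, here over a translate of $\bG(F)\backslash\bG(\AAA)$ in $\bG(F')\backslash\bG(\AAA')$. We show that these translates equidistribute at a polynomial rate.

The strategy is that of Einsiedler, Margulis, Mohammadi and Venkatesh \cite{EMV}, \cite{EMMV}. One chooses a small good place, uses a spectral gap to find two nearby generic points, and lets them drift apart to gain invariance. Mohammadi and Tamam \cite{MT} carried this out for certain periods in positive characteristic, using expanding averages as we do.

The feature of our period is that the subgroup is defined by a purely inseparable subfield. The distance between two sheets of the orbit then has valuation prime to $p$. This yields invariance under a root element whose coordinate generates $F'_v$ over $F_v$, and invariance under an open subgroup follows.

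\subsection{Conventions}
We identify the places of $F$ with those of $F'$. The extension $F'_v/F_v$ is purely inseparable of degree $p$. The rings of integers $\OO_v\subset\OO'_v$ have the same residue field $\kappa_v$, of cardinality $q_v$. We write $t$ for a uniformizer of $F'_v$ and normalize $\ord(t)=1$. Then $\varpi=t^p$ is a uniformizer of $F_v$. As $F_v/F$ is separable, $F'\cap F_v=F$.

We put $d=\dim\bG$ and fix a smooth affine model of $\bG$ over the curve of $F$. After shrinking $\cK$, we assume that $\cK=\prod\cK_v$ with $\cK_v\subset\bG(\OO'_v)$. We fix a finite set of places $\Sigma$ outside which the model is semisimple, $\cK_v=\bG(\OO'_v)$, and $q_v$ is sufficiently large in terms of $d$. The letters $C$ and $\eps$ denote positive constants which depend only on these data and may change from line to line. For buildings and parahoric subgroups we refer to \cite{Tits}.

\section{Heights}\label{secheights}
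\subsection{Cohomologies}
One has $\bG^{(p)}(F)=\bG(F')$, and the Frobenius map becomes the inclusion $\bG(F)\subset\bG(F')$. The sets $H^1(F,\bG)$ and $H^1(F_v,\bG)$ are trivial by \cite{Harder2} and \cite{BT}. So is $H^1(\OO_v,\bG)$ for $v\notin\Sigma$, by Lang's theorem. The exact sequence $1\to G\to\bG\to\bG^{(p)}\to1$ therefore gives
$$BG(F)=\bG(F)\backslash\bG(F'),\qquad BG(F_v)=\bG(F_v)\backslash\bG(F'_v),$$
and $BG(\OO_v)=\bG(\OO_v)\backslash\bG(\OO'_v)$ for $v\notin\Sigma$. Taking the restricted product, we get
$$BG(\AAA)=\bG(\AAA)\backslash\bG(\AAA').$$
The groups $\bG(F)$ and $\bG(F')$ are lattices in $\bG(\AAA)$ and $\bG(\AAA')$ \cite{Harder1}. We normalize the Haar measures $\vol$ and $\vol'$ so that both covolumes are $1$, and we define $\tau$ to be the quotient measure.

\subsection{Ramification types}
\begin{mydef}
A ramification type at $v$ is a double coset $\fo_v=\bG(F_v)y\cK_v$ in $\bG(F'_v)$. For $v\notin\Sigma$, it is unramified if it contains $1$. Its volume is
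$$V(\fo_v):=\vol_v\big(\bG(F_v)\cap y\cK_vy^{-1}\big)^{-1},\qquad\text{where }\vol_v(\bG(\OO_v))=1.$$
\end{mydef}
A $\cK$-orbit $\fo\subset BG(\AAA)$ is a family of ramification types, almost all unramified. We set $V(\fo)=\prod V(\fo_v)$. The ratio $\tau(\fo)/V(\fo)$ does not depend on $\fo$.

\begin{lem}\label{local}
\begin{enumerate}
\item If $v\notin\Sigma$ and $\fo_v$ is ramified, then $V(\fo_v)\ge q_v^{1/2}$.
\item For every $v$ and $T\ge1$, at most $(q_vT)^C$ types satisfy $V(\fo_v)\le T$.
\end{enumerate}
\end{lem}
\begin{proof}
The compact group $S=\bG(F_v)\cap y\cK_vy^{-1}$ lies in a maximal parahoric subgroup $P$ of $\bG(F_v)$.

(1) The index of an Iwahori subgroup in $P$ is the number of points of the flag variety of the reductive quotient of $P$. If $P$ is not hyperspecial, this variety has smaller dimension than the flag variety of $\bG$. Then $\vol_v(P)=O_d(q_v^{-1})$, which suffices.

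Suppose that $P=\mathcal P(\OO_v)$ for a semisimple model $\mathcal P$, so that $\vol_v(P)=1$. Assume first that $\mathcal P(\OO'_v)\ne y\cK_vy^{-1}$. Then $S$ fixes the segment joining the two corresponding vertices of the building over $F'_v$. Its image in $\mathcal P(\kappa_v)$ thus lies in a proper parabolic subgroup, and $[P:S]>q_v$.

Assume now that $\mathcal P(\OO'_v)=y\cK_vy^{-1}$. The model $\mathcal P$ is the conjugate of our fixed model by some $g\in\bG^{\mathrm{ad}}(F_v)$, and $g^{-1}y\in\bG^{\mathrm{ad}}(\OO'_v)$. The centre $Z$ of $\bG$ is \'etale because $\fg$ is simple, so $H^1(F_v,Z)=H^1(F'_v,Z)$. The class of $g$ in this group is therefore unramified. Multiplying $g$ by an element of $\bG^{\mathrm{ad}}(\OO_v)$, we may assume that it comes from $\bG(F_v)$. Since $\cK_v$ is its own normalizer, $y\in g\cK_v$. Thus $\fo_v$ is unramified, contrary to hypothesis.

(2) After translating $y$ by $\bG(F_v)$, we may assume that $P$ contains a fixed Iwahori subgroup, chosen inside $\bG(\OO_v)$ if $v\notin\Sigma$. Then $S_0=S\cap\bG(\OO_v)$ has index at most $q_v^CT$ in $\bG(\OO_v)$.

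By Burnside's theorem, there is $e\ge1$ such that the $\OO_v$-span of the words of length at most $d^2$ in $\ad\fg(\OO_v)$ contains $\varpi^{e-1}\End(\fg(\OO_v))$. For $v\notin\Sigma$ we take $e=1$, as $\fg(\kappa_v)$ is absolutely simple.

Let $U_j$ be the kernel of $\bG(\OO_v)\to\bG(\OO_v/\varpi^j)$. For $j=e,2e,\dots$, consider the image of $S_0\cap U_j$ in $U_j/U_{j+e}=\fg(\OO_v)/\varpi^e$. The product of the indices of these images is at most $q_v^CT$. Hence, for some $j\le C(1+\log_{q_v}T)$, the index is less than $q_v$, and the image generates $\fg(\OO_v)/\varpi^e$ as an $\OO_v$-module. If $h\in U_j$ has image $Y$, then $\varpi^{-j}(\Ad h-1)\equiv\ad Y\bmod\varpi^e$. By Nakayama's lemma, the span of the words of length at most $d^2$ in the operators $\Ad h-1$, for $h\in S_0$, contains $\varpi^n\End(\fg(\OO_v))$ with $n=jd^2+e$.

These operators preserve the lattice $\Lambda=\Ad(y)\fg(\OO'_v)$, which has the same covolume as $\fg(\OO'_v)$. It follows that
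$$\varpi^n\fg(\OO'_v)\subset\Lambda\subset\varpi^{-n}\fg(\OO'_v).$$
There are at most $q_v^{Cn}$ such lattices. Finally, $\Lambda$ determines $y\cK_v$ up to boundedly many choices, because the stabilizer of $\fg(\OO'_v)$ is compact and equals $\cK_v$ for $v\notin\Sigma$.
\end{proof}

\begin{cor}\label{sumorbits}
For $s$ large, the sum $\sum_\fo\tau(\fo)^{-s}$ over all $\cK$-orbits converges.
\end{cor}
\begin{proof}
Up to a constant, the sum is an Euler product. By Lemma \ref{local}, for large $s$ every factor converges, and the factors at $v\notin\Sigma$ are $1+O(q_v^{-2})$.
\end{proof}

\subsection{Tame types}\label{sectame}
In the rest of this section $\bG$ is a split Chevalley group and $\cK_v=\bG(\OO'_v)$ for all $v$. The $p$-th power map is an isomorphism of fields $F'\to F$, so $\vol'(\cK)=\vol(\prod\bG(\OO_v))$. Hence $\tau(\fo)=V(\fo)$. Equivalently, $\tau=\prod\tau_v$ with $\tau_v(BG(\OO_v))=1$.

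\subsubsection{} For $\xi\in G_*$ represented by $\lambda\in X_*$, we set
$$\fo_v(\xi):=\bG(F_v)\lambda(t)\cK_v,\qquad\Phi_\xi:=\{\alpha\in\Phi\mid\langle\alpha,\lambda\rangle\in p\mathbb Z\}.$$
We call these types \emph{tame} and the others \emph{wild}. The type $\fo_v(\xi)$ contains the pushforward by $\lambda$ of the Kummer $\mu_p$-torsor of $\varpi$. For a root system $\Psi$, let $P_\Psi$ be the Poincar\'e polynomial of its Weyl group.

\begin{lem}\label{tame}
The types $\fo_v(\xi)$ are pairwise distinct, and
$$V(\fo_v(\xi))=\frac{P_\Phi(q_v)}{P_{\Phi_\xi}(q_v)}=q_v^{\age(\xi)}\big(1+O(q_v^{-1})\big).$$
This volume is at least $q_v^{\age(\xi)}(1-q_v^{-2})^d$.
\end{lem}
\begin{proof}
The building over $F_v$ embeds in the building over $F'_v$. The vertex $\lambda(t)\cK_v$ is the point $-\lambda/p$ of the standard apartment over $F_v$. Two points of this apartment are conjugate under $\bG(F_v)$ exactly when they are conjugate under $X_*\rtimes W$. The stabilizer of $-\lambda/p$ is a parahoric subgroup whose reductive quotient is split with root system $\Phi_\xi$. Comparison with an Iwahori subgroup gives the formula. The estimates follow from $P_\Psi(u)=\prod(u^{d_i}-1)/(u-1)$, where the $d_i\ge2$ are the degrees of $\Psi$.
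\end{proof}

\subsubsection{}\label{systems} Let $\bG=\SL_m$. The kernel of $d:F'\to\Omega^1_{F'}$ is $F$. Hence $y\mapsto\omega=y^{-1}dy$ identifies $BG(F)$ with the set of $\omega\in\mathfrak{sl}_m\otimes\Omega^1_{F'}$ for which $dy=y\omega$ has an invertible solution. (The determinant of a solution lies in $F$, so it can be normalized to $1$.)

\begin{lem}\label{simplepole}
One has $y\in\fo_v(\xi)$ if and only if $\omega$ has at most a simple pole at $v$, with residue conjugate to $\xi$.
\end{lem}
\begin{proof}
If $y=h\lambda(t)k$ with $h\in\bG(F_v)$ and $k\in\cK_v$, then $\omega=k^{-1}\xi k\,dt/t+k^{-1}dk$. It remains to see that $y$ is tame whenever the pole is at most simple. In that case the lattice $y(\OO'_v)^m$ is stable under $\partial=t\,d/dt$. As $\partial^p=\partial$, the lattice is spanned by its intersections with the eigenspaces $t^jF_v^m$, so it has a basis of eigenvectors. Thus $y=h\diag(t^{j_1},\dots,t^{j_m})k$ with $h\in\GL_m(F_v)$ and $k\in\GL_m(\OO'_v)$. Moving $\det h$ into the other two factors, we can give all three determinant $1$.
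\end{proof}

\subsection{Heights}
For a dominant $\eta\in X_*$, put $|\eta|=\sum_{\alpha>0}\langle\alpha,\eta\rangle$. For $x\in BG(F_v)$, let $\sw(x)$ be the least value of $|\eta|$ such that $x\in\fo_v(\xi)\eta(t)\cK_v$ for some $\xi$. It exists by the Cartan decomposition, and it vanishes exactly on the tame types. It plays the role of the Swan conductor.

The set $\cK_v\eta(t)\cK_v$ consists of at most $Cq_v^{|\eta|}$ cosets of $\cK_v$, and $\tau_v$ is invariant. Writing $A=\max_\xi\age(\xi)$, we obtain
\begin{equation}\label{wildmass}
\tau_v(\{\sw=k\})\le Ck^dq_v^{A+k}\qquad(k\ge1).
\end{equation}

\begin{mydef}\label{defheight}
A height of type $c$ is a function $H(x)=\prod_vq_v^{c_v(x_v)}$ on $BG(\AAA)$, where the functions $c_v:BG(F_v)\to[0,\infty]$ are $\cK_v$-invariant and satisfy:
\begin{enumerate}
\item $c_v=c(\xi)$ on $\fo_v(\xi)$;
\item $c_v\ge\max c+\beta\cdot\sw$ on the wild types, for some $\beta>1/a(c)$ independent of $v$.
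\end{enumerate}
The conductor is the height with $c_v=0$ on $BG(\OO_v)$ and $c_v=1+\sw$ elsewhere.
\end{mydef}
For the conductor one has $a(c)=1+A\ge2$, so (2) holds with $\beta=1$.

\begin{prop}\label{volume}
Let $H$ be a height of type $c$, and write $a=a(c)$ and $b=b(c)$. Then $\tau(\{H\le B\})\asymp B^a\log(B)^{b-1}$. For the conductor, $\tau(\{H=q^n\})=P(n)q^{an}+O(q^{(a-\eps)n})$ with $\deg P=b-1$.
\end{prop}
\begin{proof}
In this proof the constants may depend on $H$. Let $\Xi$ be the set of the $b$ elements attaining the maximum which defines $a$. Consider $\int H_v^{-a}d\tau_v$, where $H_v=q_v^{c_v}$. By Lemma \ref{tame}, each $\xi\in\Xi$ contributes $q_v^{-1}+O(q_v^{-2})$, and each other nonzero $\xi$ contributes $O(q_v^{-1-\eps})$. As $a\cdot\max c\ge1+A$, the wild types contribute at most $C\sum_{k\ge1}k^dq_v^{-1-k(a\beta-1)}$ by \eqref{wildmass}. The same estimates near $s=a$ give
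$$\int H^{-s}d\tau=R(s)\prod_{\xi\in\Xi}\zeta_F\big(c(\xi)s-\age(\xi)\big),$$
where the Dirichlet series $R$ converges absolutely for $\Re(s)>a-\eps$ and $R(a)>0$.

The summatory function of the product of zeta functions is at most a constant times
\begin{equation}\label{lattice}
\sum_{\substack{(n_\xi)\in\mathbb N^\Xi\\ \sum c(\xi)n_\xi\le\log_qB}}q^{a\sum c(\xi)n_\xi}\asymp B^a\log(B)^{b-1}.
\end{equation}
Convolution with $R$ gives the upper bound.

For the lower bound, keep only the orbits whose ramified types are $\fo_v(\xi)$ with $\xi\in\Xi$. They correspond to tuples of reduced, pairwise disjoint effective divisors. When the degrees $n_\xi$ are all large, there are $\gg q^{\sum n_\xi}$ such tuples, by the usual sieve. Each orbit has volume $\gg q^{\sum\age(\xi)n_\xi}$ by Lemma \ref{tame}. We recover a positive proportion of \eqref{lattice}.

For the conductor, the integral is a power series in $q^{-s}$. Its only pole in a disc of radius slightly larger than $q^{-a}$ is at $q^{-a}$, and has order $b$. Cauchy's formula gives the last claim.
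\end{proof}

\section{Proof for Frobenius kernels}\label{secproof}
We return to general $\bG$ and $\cK$. Most of this section concerns a single orbit.

\subsection{Adelic periods}
\begin{thm}\label{oneorbit}
For every $\cK$-orbit $\fo$, one has $|N(\fo)-\tau(\fo)|\le C\tau(\fo)^{1-\eps}$.
\end{thm}

\subsubsection{} Write $\fo=\bG(\AAA)y\cK$ and $V=V(\fo)$, and set
$$\Gamma=\bG(F'),\qquad X=\Gamma\backslash\bG(\AAA'),\qquad S=\bG(\AAA)\cap y\cK y^{-1}.$$
Let $\nu$ be the invariant probability measure on $X$. Let $\mu$ be the image of the probability measure on $\bG(F)\backslash\bG(\AAA)$ under the injection $h\mapsto\Gamma hy$. The function $\Theta(g)=\sum_{\gamma\in\Gamma}\mathbf 1_\cK(\gamma^{-1}g)$ on $X$ is bounded and $\cK$-invariant, and $\nu(\Theta)=\vol'(\cK)$. Unfolding gives
$$\mu(\Theta)=\sum_{\gamma\in\bG(F)\backslash\Gamma}\vol\{h\in\bG(\AAA)\mid hy\in\gamma\cK\}=N(\fo)\vol(S).$$
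Since $\tau(\fo)=\vol'(\cK)/\vol(S)$, we obtain
\begin{equation}\label{unfold}
N(\fo)/\tau(\fo)=\mu(\Theta)/\nu(\Theta).
\end{equation}
This ratio is bounded, so we may assume that $V$ is large.

\subsubsection{} By Lemma \ref{local}, the orbit $\fo$ is ramified at $O(\log V)$ places outside $\Sigma$. By the Chebotarev theorem, $\bG$ is split at $\gg T/\log T$ places with $q_v\le T$. We can thus fix $v\notin\Sigma$ at which $\bG$ is split and $\fo$ is unramified, with
\begin{equation}\label{smallplace}
Q:=q_v\le C(\log V)^2.
\end{equation}
We choose $y$ with $y_v=1$. Then $\mu$ is invariant under $L:=\bG(F_v)$. No constant below depends on $v$ or $\fo$.

For $k\ge0$, let $K[k]$ be the kernel of $\bG(\OO'_v)\to\bG(\OO'_v/t^k)$, and put $L[k]=L\cap K[k]$. A \emph{cell of level $k$} is an orbit of $K[k]\times\prod_{w\ne v}\cK_w$ on $X$. A function has \emph{level $k$} if it is constant on these cells. Integrals over compact groups are taken for probability measures.

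Fix a split maximal torus over $\OO_v$ and root homomorphisms $u_\alpha$. Let $\theta$ be the highest root, $\lambda$ the sum of the positive coroots, and $e=\langle\theta,\lambda\rangle$. We set $\sa=\lambda(\varpi)\in L$. Then
\begin{equation}\label{conj}
\sa^{-n}u_\alpha(z)\sa^n=u_\alpha(t^{-pn\langle\alpha,\lambda\rangle}z),\qquad\langle\alpha,\lambda\rangle\le e-2\quad\text{for }\alpha\ne\theta.
\end{equation}

A nonzero matrix coefficient of $\bigwedge^i\fg$ on $\bG_{\kappa_v}$ has bounded degree, so it vanishes on a proportion $O_d(1/Q)$ of $\bG(\kappa_v)$. Since $Q$ is large, $\fg(\kappa_v)$ is in particular an irreducible representation of $\bG(\kappa_v)$ over $\kappa_v$.

\subsection{Spectral gap}
The next lemma is standard, see \cite{Oh}. We recall the argument in order to cover $p=2$ and to track the dependence on $Q$.

\begin{lem}\label{gap}
Let $E\in\{F,F'\}$, and let $\pi$ be the representation of $\bG(E_v)$ on the functions of mean zero in $L^2(\bG(E)\backslash\bG(\AAA_E))$. Let $k,n\ge1$, and let $\phi,\phi'$ be unit vectors fixed by $\bG(E_v)\cap K[k]$. Then $|\langle\pi(\sa^n)\phi,\phi'\rangle|\le Q^{Ck-\eps n}$.
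\end{lem}
\begin{proof}
In type $A_1$, the representation $\pi$ is tempered, by Drinfeld's proof of the Ramanujan conjecture \cite{Drinfeld} and the Jacquet--Langlands correspondence. By \cite{CHH}, the coefficient is then at most $Q^{3k}$ times the Harish-Chandra function at $\sa^n$, which is $O(nQ^{-n})$.

In higher rank there are a positive root $\alpha$ and a vector group $U$, a product of $j+1$ root groups, on which the $\SL_2$ of $\alpha$ acts by $\mathrm{Sym}^j$. Take $j=1$ inside a subgroup of type $A_2$. In type $C_2$, where $p$ is odd, take instead the Siegel unipotent radical and $j=2$. By strong approximation \cite{Prasad} and the Howe--Moore theorem \cite{HM}, $\pi$ has no nonzero $U(E_v)$-fixed vector. Its spectral measure for $U(E_v)$ is thus carried by the nonzero vectors $\chi=(\chi_0,\dots,\chi_j)$ of the dual space.

Normalize $|\varpi|=Q^{-1}$, and order the weight coordinates so that $\sa$ multiplies $|\chi_0/\chi_j|$ by at least $Q^2$. Put $Y_i=\{|\chi_i|\le Q^{-n}\|\chi\|\}$. Then $\sa^n$ maps the complement of $Y_0$ into $Y_j$, so
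$$|\langle\pi(\sa^n)\phi,\phi'\rangle|\le\|\mathbf 1_{Y_0}\phi\|+\|\mathbf 1_{Y_j}\phi'\|.$$
For one choice of sign, $(u_{\pm\alpha}(z)\chi)_0$ is a polynomial in $z$ of degree at most $2$ whose coefficients are unit multiples of the $\chi_i$. Hence $u_{\pm\alpha}(z)\chi\in Y_0$ for a proportion at most $2Q^{k-n/2}$ of the $z\in E_v\cap t^k\OO'_v$. These root elements fix $\phi$, so $\|\mathbf 1_{Y_0}\phi\|^2\le2Q^{k-n/2}$. The other term is bounded in the same way.
\end{proof}

\subsection{Non-divergence}
We need to know that $\mu$ gives little mass to the cusp. The argument is in the spirit of \cite{EM}.

\begin{lem}\label{nondiv}
There are $\cK$-stable subsets $X_n\subset X$, for $n\ge1$, such that:
\begin{enumerate}
\item $\mu(X-X_n)\le dQ^{-(n-1)/2}$;
\item every cell of level $k$ in $X_n$ has $\nu$-measure at least $Q^{-C(n+k)}$. In particular, there are at most $Q^{C(n+k)}$ of them.
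\end{enumerate}
\end{lem}
\begin{proof}
For $x=\Gamma g$, the lattices $\Ad(g_w)\fg(\OO'_w)$ define a vector bundle $\mathcal E$ on the curve of $F'$, with generic fibre $\fg(F')$. Let $P$ be its Harder--Narasimhan polygon. For $0<i<d$, put
$$\gamma_i(x)=2P(i)-P(i-1)-P(i+1)\ge0.$$
Replacing $g$ by $g\sa$ changes the degree of the subbundle attached to any subspace of $\fg(F')$ by at most $\ell:=C\deg v$. Let $X_n$ be the set where $\gamma_i<5\ell n$ for all $i$.

(1) Fix $i$ and set $Y_n=\{\gamma_i\ge5\ell n\}$. For $x\in Y_1$, let $M\subset\fg(F')$ be the step of rank $i$ in the Harder--Narasimhan filtration. For any other subspace $M'$ of dimension $i$, concavity of $P$ gives
$$\deg M+\deg M'\le\deg(M\cap M')+\deg(M+M')\le2P(i)-\gamma_i(x).$$
So $\deg M'\le\deg M-5\ell$. Also $\gamma_i(x\sa)\ge\gamma_i(x)-4\ell>0$. Hence $M$ is the step of rank $i$ for $g\sa$ as well.

Let $z(x)$ be a primitive Pl\"ucker vector of $\Ad(g_v)^{-1}M$, and let $\bar z(x)\in\bigwedge^i\fg(\kappa_v)$ be its reduction. Up to scalars, $z(xh)=h^{-1}z(x)$ for $h\in L[0]$ and for $h=\sa$. Let $Z^-$ (respectively $Z^+$) be the set of $x\in Y_1$ such that $\bar z(x)$ has no component of positive (respectively negative) $\lambda$-weight. If $x\notin Z^-$, then $\sa^{-1}z(x)$ has norm greater than $1$, attained only on positive weights. Therefore
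$$(Y_{n+1}-Z^-)\,\sa\subset Y_n\cap Z^+.$$

The $\bG$-module generated by $\bar z(x)$ has both positive and negative $\lambda$-weights. Indeed, its weights sum to zero. If they all vanished, the almost simple group $\bG$ would act trivially on it, and the subspace with Pl\"ucker vector $\bar z(x)$ would be a proper nonzero ideal of $\fg(\kappa_v)$. Consequently $xh\in Z^\pm$ for a proportion $O_d(1/Q)$ of the $h\in L[0]$. As $\mu$ is $L$-invariant and $Y_n$ is $L[0]$-stable,
$$\mu(Y_{n+1})\le\mu(Y_n\cap Z^-)+\mu(Y_n\cap Z^+)\le Q^{-1/2}\mu(Y_n).$$
Iterating and summing over $i$ gives (1).

(2) For $x\in X_n$, the slopes of $\mathcal E$ differ by less than $Cn\deg v$. An endomorphism of $\mathcal E$ vanishing to order $\lceil Cn\rceil$ at $v$ is therefore zero, and $\#\End(\mathcal E)\le Q^{Cn}$. The group $\Gamma\cap g\cK g^{-1}$ acts on $\mathcal E$ with central kernel, so its order is at most $Q^{Cn}$. The cell of $x$ has measure at least $\vol'(\cK)Q^{-Ck}$ divided by this order.
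\end{proof}

\subsection{Additional invariance}
For $g\in\bG(F'_v)$ and $k\ge1$, we measure the failure of $g$-invariance by
$$D_k(g):=\sup_f\Big|\int f(xg)\,d\mu(x)-\mu(f)\Big|,$$
where $f$ runs over the functions of level $k$ with $|f|\le1$. It is nondecreasing in $k$.

\subsubsection{} We first find one new element under which $\mu$ is almost invariant.

\begin{prop}\label{drift}
If $V\ge Q^{Ck}$, there is $w\in\OO'_v$ with $1\le\ord(w)\le pe$ and $p\nmid\ord(w)$ such that $D_k(u_\theta(w))\le2Q^{-k}$.
\end{prop}
\begin{proof}
We proceed in three steps.

(a) \emph{Generic points.} With $f$ as above, put
$$\Delta_n(x)=\sup_f\Big|\int_{L[k]}f(xh\sa^n)\,dh-\mu(f)\Big|.$$
This is at most the sum of the same expression over the indicator functions of the cells of level $k$. We apply Lemma \ref{gap} with $E=F$ to the cells in $X_j$, and Lemma \ref{nondiv}(1) to the others. This gives
$$\mu(\Delta_n)\le Q^{C(j+k)-\eps n}+2dQ^{-(j-1)/2}.$$
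Taking for $j$ a small multiple of $n$, rounded up, we get $\mu(\Delta_n)\le Q^{Ck-\eps n}$.

Call $x$ \emph{generic} if $\Delta_n(xh)\le Q^{-k}$ for all $n\ge n_0$ and all $h\in L[0]$. This property is $L[0]$-invariant. The function $\Delta_n$ is $L[k]$-invariant, so only $Q^{Ck}$ values of $h$ matter. By Markov's inequality, there is $n_0$ with $k\le n_0\le Ck$ for which the generic points have $\mu$-measure at least $1/2$. Those in $X_3$ then have measure at least $1/4$.

(b) \emph{Two nearby sheets.} Put $k_1=pen_0+1$. By Lemma \ref{nondiv}(2), some cell of level $k_1$ contains generic points of total measure at least $Q^{-Ck}$. The measure $\mu$ is carried by the sets $\Gamma hSy$ with $h\in\bG(\AAA)$, which we call sheets. Each has measure at most $\vol(S)\le C/V$. By the hypothesis on $V$, our cell contains generic points $x=\Gamma hy$ and $x'=\Gamma h'y$ on different sheets.

Write $\gamma h'y=hyg$ with $\gamma\in\Gamma$, $g\in\cK$ and $g_v\in K[k_1]$. We claim that $g_v\notin L$. Otherwise $\gamma\in\bG(F')\cap\bG(F_v)=\bG(F)$. Then $ygy^{-1}=h^{-1}\gamma h'$ lies in $S$, and the two sheets coincide.

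Let $m\ge k_1$ be the largest integer with $g_v\in K[m]L[0]$. After translating $x'$ by $L[0]$, we may assume that $g_v\in K[m]$. Its class in $K[m]/K[m+1]=\fg(\kappa_v)$ is nonzero. If $p$ divided $m$, then $L[m]$ would surject onto this quotient, against the maximality of $m$. So $p\nmid m$.

Translating both points by the same element of $L[0]$ conjugates $g_v$. By irreducibility, we may thus assume that the $\theta$-coordinate of its class is nonzero. Then
$$g_v=u_\theta(z)\cdot\prod_{\alpha\ne\theta}u_\alpha(z_\alpha)\cdot s,$$
where $\ord(z)=m$, $\ord(z_\alpha)\ge m$, and $s\in K[m]$ lies in the torus.

(c) \emph{Drift.} Let $n=\lfloor(m-1)/(pe)\rfloor\ge n_0$ and $w=t^{-pen}z$. Then $\ord(w)$ lies in $[1,pe]$ and is prime to $p$. Since $m-pn(e-2)\ge2pn\ge k$, formula \eqref{conj} gives $\sa^{-n}g_v\sa^n\in u_\theta(w)K[k]$. For $h\in L[k]$ we have $h^{-1}g_vh\in g_vK[m+k]$, and $\sa^{-n}K[m+k]\sa^n\subset K[k]$. Thus, for every $f$ of level $k$,
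$$f(x'h\sa^n)=f(xh\sa^nu_\theta(w))\qquad\text{for all }h\in L[k].$$
The function $f(\,\cdot\,u_\theta(w))$ also has level $k$. We average over $h$ and use that $x$ and $x'$ are generic.
\end{proof}

\subsubsection{} We now pass from one root element to an open subgroup. Put $m_0=p^2e$.

\begin{prop}\label{generation}
If $V\ge Q^{Ck}$, then $D_k(g)\le CQ^{-k}$ for all $g\in K[m_0]$.
\end{prop}
\begin{proof}
The group $K[0]$ preserves the functions of level $k$. On this group, $D_k$ is therefore subadditive and invariant under inversion, and it vanishes on $L[0]$ and on $K[k]$. If $s\in L$ is a torus element with $|\ord\alpha(s)|\le l$ for all roots $\alpha$, then $f(\,\cdot\,s)$ has level $k+l$ whenever $f$ has level $k$. As $\mu$ is $s$-invariant, this gives
\begin{equation}\label{rescale}
D_k(s^{-1}gs)\le D_{k+l}(g).
\end{equation}

For $z\in\OO'_v$ put $\psi_k(z)=D_k(u_\theta(z))$. This function is subadditive and vanishes on $\OO_v$. We claim that, with $k'=(2p+1)k$,
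\begin{equation}\label{product}
\psi_k(zz')\le C\big(\psi_{k'}(z)+\psi_{k'}(z')\big).
\end{equation}

Suppose that $p$ is odd. In the $\SL_2$ of $\theta$, take $s=\diag(\varpi^k,\varpi^{-k})$ and $r=\varpi^{2k}$. Then
$$s^{-1}u_\theta(z)u_{-\theta}(r)u_\theta(-z)s=\begin{pmatrix}1+rz&-z^2\\r^2&1-rz\end{pmatrix}\in u_\theta(-z^2)K[k].$$
Since $u_{-\theta}(r)\in L[0]$, inequality \eqref{rescale} gives $\psi_k(z^2)\le2\psi_{k'}(z)$. The claim follows, because $zz'=\frac{p+1}2\big((z+z')^2-z^2-z'^2\big)$.

Suppose that $p=2$. The type is then $A_{2j}$, $E_6$, $E_8$ or $G_2$, so $\theta=\alpha+\beta$ with $\alpha,\beta$ long roots. The element $u_\theta(zz')$ is the commutator of $u_\alpha(z)$ and $u_\beta(z')$. These are conjugate under $L[0]$ to $u_\theta(z)$ and $u_\theta(z')$, which proves the claim.

Now apply Proposition \ref{drift} at level $k''=(2p+1)^pk$. The elements $1,w,\dots,w^{p-1}$ have valuations which are at most $m_0$ and distinct modulo $p$. Hence $t^{m_0}\OO'_v\subset\sum_{i<p}\OO_vw^i$. Repeated use of \eqref{product} gives
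$$\psi_k(z)\le C\psi_{k''}(w)\le CQ^{-k}\qquad\text{for all }z\in t^{m_0}\OO'_v.$$

By irreducibility, there are $h_1,\dots,h_d\in L[0]$ which send the highest root vector to a basis of $\fg(\kappa_v)$. Successive approximation along the filtration $K[j]$ shows that
$$K[m_0]=\prod_{i=1}^dh_i\,u_\theta(t^{m_0}\OO'_v)\,h_i^{-1}.$$
Subadditivity of $D_k$ finishes the proof.
\end{proof}

\subsection{Equidistribution}
\begin{proof}[Proof of Theorem \ref{oneorbit}]
Let $f_0=\Theta-\nu(\Theta)$. Let $n$ be the largest integer such that Proposition \ref{generation} applies with $k=pen$. By \eqref{smallplace} we have $n\ge1$, and by maximality $Q^{n+1}\ge V^\eps$. Set
$$f_1(x)=\int_{K[m_0]}f_0(xg\sa^n)\,dg.$$
The function $f_0(\,\cdot\,\sa^n)$ is bounded, has level $k$, and has the same $\mu$-integral as $f_0$. Proposition \ref{generation} therefore gives
$$|\mu(f_0)-\mu(f_1)|\le CQ^{-n}.$$

The function $f_1$ has level $m_0$, and Lemma \ref{gap} with $E=F'$ gives $\|f_1\|_{L^2(\nu)}\le Q^{C-\eps n}$. By Lemma \ref{nondiv}(2), we have $|f_1|\le Q^{Cj-\eps n}$ on $X_j$. By Lemma \ref{nondiv}(1),
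$$|\mu(f_1)|\le Q^{Cj-\eps n}+CQ^{-(j-1)/2}.$$
Taking for $j$ a small multiple of $n$, rounded up, we obtain $|\mu(f_0)|\le Q^CV^{-\eps}$. The factor $Q^C$ is absorbed by \eqref{smallplace}, and \eqref{unfold} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{sumorbits}, only finitely many orbits have volume below any given bound. By Theorem \ref{oneorbit}, every orbit contains finitely many global torsors, and all but finitely many contain at least one. Hence each of $N(\Omega)$ and $\tau(\Omega)$ is finite exactly when $\Omega$ consists of finitely many orbits.

In that case, take $s$ as in Corollary \ref{sumorbits} and $\eps<1$ as in Theorem \ref{oneorbit}, and put $\delta=\eps/(1+s)$. H\"older's inequality gives
$$|N(\Omega)-\tau(\Omega)|\le C\sum_{\fo\subset\Omega}\tau(\fo)^{1-\eps}\le C\,\tau(\Omega)^{1-\delta}\Big(\sum_\fo\tau(\fo)^{-s}\Big)^\delta,$$
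as required.
\end{proof}

Theorem \ref{malle} follows from Proposition \ref{volume} and Theorem \ref{main}, applied to the sets $\{H\le B\}$ and $\{H=q^n\}$. For Corollary \ref{fuchs}, we apply Theorem \ref{main} over the field $F^p$. By Paragraph \ref{systems} and Lemma \ref{simplepole}, the forms $\omega$ in question are the global torsors in a single orbit. By Lemma \ref{tame}, this orbit has volume $V$.

\end{document}
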